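\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
  \newtheorem{theorem}[subsection]{Theorem}
  \newtheorem{proposition}[subsection]{Proposition}
  \newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
  \newtheorem{remark}[subsection]{Remark}
\theoremstyle{definition}
  \newtheorem{definition}[subsection]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Profile decomposition with dispersion of either sign]
{The linear profile decomposition for fourth order Schr\"odinger equations in all dimensions, with dispersion of either sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

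\begin{abstract}
We prove an $L^2$ linear profile decomposition for
$$iu_t-\mu\Delta u+\Delta^2u=0,\qquad t\in\R,\ x\in\R^d,$$
for every $d\ge1$ and every $\mu\in\R$. The remainder is measured in Strichartz norms $L^q_tL^r_x$ with the affine invariant weight, and we determine exactly which admissible pairs with $r<\infty$ can be used. The result extends to all radial polynomial symbols, all polynomial symbols of one variable, and all nondegenerate quadratic forms. It follows that the symmetric Strichartz inequality for the non-elliptic Schr\"odinger equation has extremisers in every dimension and signature.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Linear profile decomposition}
This paper describes the bounded sequences of solutions to
\begin{equation}\label{eq:4th}
\begin{cases}
iu_t-\mu\Delta u+\Delta^2u=0,\quad t\in\R,\ x\in\R^d,\\
u(0,x)=f(x)\in L^2,
\end{cases}
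\end{equation}
with no restriction on $d\ge1$ or on $\mu\in\R$.

For the Schr\"odinger equation, the $L^2$ profile decomposition is due to Merle--Vega, Carles--Keraani and B\'egout--Vargas \cite{MV,CK,BV}. Jiang, Pausader and Shao \cite{JPS} obtained it for \eqref{eq:4th} when $d=1$ and $\mu\ge0$. They left out $\mu<0$ because no refined Strichartz inequality was available there. Jiang, Shao and Stovall \cite{JSS} treated $d\ge2$, again for $\mu\ge0$, by means of Tao's bilinear theorem for elliptic surfaces \cite{Tao}. Pure powers in one dimension are treated in \cite{Shao,DY,DFY}.

The Hessian of $|\xi|^4+\mu|\xi|^2$ has radial eigenvalue $12|\xi|^2+2\mu$ and angular eigenvalues $4|\xi|^2+2\mu$. For $\mu<0$ and $d\ge2$ it degenerates on two spheres and is indefinite between them. Indefiniteness is a difficulty even for quadratic symbols. There the decomposition was proved for $d=2$ by Dodson, Marzuola, Pausader and Spirn \cite{DMPS}, following Rogers--Vargas \cite{RV}, and we know of no such result for $d\ge3$. The recent scale invariant results of Bruce--Oliveira e Silva--Stovall \cite{BOS} and Craig--Stovall \cite{CS} on hyperbolic surfaces also concern $d=2$.

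Our argument applies to more than \eqref{eq:4th}. Throughout, $\phi$ is a real polynomial on $\R^d$ of degree at least two, and
\begin{equation}\label{eq:class}
d=1,\quad\text{or $\phi$ is radial,}\quad\text{or $\phi$ is a nondegenerate quadratic form.}
\end{equation}
Put $S(t)=e^{it\phi(D)}$ and $\kappa=|\det\nabla^2\phi|$. We call $(q,r)$ \emph{admissible} if $\frac2q+\frac dr=\frac d2$, $2\le q\le\infty$ and $r<\infty$, and we then write
$$\|f\|_{X_q}:=\|\kappa(D)^{\frac1{dq}}S(t)f\|_{L^q_tL^r_x(\R\times\R^d)}.$$
The threshold exponent is
$$q_\phi:=\begin{cases}\frac{2(d+1)}d&\text{if $d=1$ or $\nabla\phi$ vanishes on a sphere of positive radius,}\\ 2&\text{otherwise.}\end{cases}$$
For \eqref{eq:4th}, the first case occurs exactly when $d=1$ or $\mu<0$.

Isotropic dilations do not suffice when the Hessian is indefinite. For a function $\Phi$, a point $\xi$, an invertible matrix $A$ and $\lambda>0$, set
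$$\Phi_{\xi,A,\lambda}(\eta):=\lambda^{-1}\bigl(\Phi(\xi+A\eta)-\Phi(\xi)-\nabla\Phi(\xi)\cdot A\eta\bigr).$$

\begin{definition}
A \emph{frame} is a sequence $(\xi_n,A_n,\lambda_n,t_n,x_n)$ such that $\phi_{\xi_n,A_n,\lambda_n}$ converges to a polynomial $\psi$ with $\det\nabla^2\psi\not\equiv0$. Its unitary operators are
$$G_nf:=S(t_n)\bigl[|\det A_n|^{1/2}e^{i(\cdot-x_n)\cdot\xi_n}f\bigl(A_n^T(\cdot-x_n)\bigr)\bigr].$$
A bounded sequence $(f_n)$ in $L^2$ is \emph{vanishing} if $G_n^{-1}f_n\rightharpoonup0$ for every frame.
\end{definition}

Our refinement of the Strichartz inequality is the following.

\begin{theorem}\label{thm:refined}
Assume \eqref{eq:class} and $q_\phi<q<\infty$. Then $\|f\|_{X_q}\lesssim\|f\|_2$, and $\|f_n\|_{X_q}\to0$ for every vanishing sequence $(f_n)$.
\end{theorem}

It leads to the main result.

\begin{theorem}[Linear profile decomposition]\label{thm:main}
Assume \eqref{eq:class}, and let $(u_n)$ be bounded in $L^2(\R^d)$. Along a subsequence there are $J\in\{0,1,\dots,\infty\}$, frames $(\xi_n^j,A_n^j,\lambda_n^j,t_n^j,x_n^j)$ and functions $U^j\in L^2$ such that, for every finite $l\le J$,
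\begin{gather}
u_n=\sum_{j=1}^lG_n^jU^j+w_n^l,\qquad (G_n^j)^{-1}w_n^l\rightharpoonup0\quad(j\le l),\label{eq:dec}\\
\|u_n\|_2^2-\sum_{j=1}^l\|U^j\|_2^2-\|w_n^l\|_2^2\to0.\label{eq:pyth}
\end{gather}
For $j\ne k$ the frames are orthogonal:
\begin{multline}\label{eq:orth}
\|(A_n^j)^{-1}A_n^k\|+\|(A_n^k)^{-1}A_n^j\|+|(A_n^j)^{-1}(\xi_n^j-\xi_n^k)|+\lambda_n^j|t_n^j-t_n^k|\\
+\bigl|(A_n^j)^T\bigl(x_n^j-x_n^k-(t_n^j-t_n^k)\nabla\phi(\xi_n^j)\bigr)\bigr|\to\infty.
\end{multline}
For all $q_\phi<q<\infty$ the remainder satisfies
\begin{equation}\label{eq:error}
\lim_{l\to J}\limsup_{n\to\infty}\|w_n^l\|_{X_q}=0.
\end{equation}
The range is sharp. For any other admissible pair there is a bounded sequence no subsequence of which satisfies \eqref{eq:dec}--\eqref{eq:error}.
\end{theorem}

\begin{remark}[Comparison with the case $\mu\ge0$]
For \eqref{eq:4th} with $d=1$, the norm $X_6$ is a constant multiple of the one in \cite{JPS}, and $A_n=1/h_n$. If $d\ge2$ and $\mu\ge0$, the eigenvalues of $\nabla^2\phi$ are all comparable to $\mu+|\xi|^2$. Then $A_n$ is scalar up to a bounded factor with bounded inverse, and the frames are those of \cite{JSS}.
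\end{remark}

\begin{remark}[What is not asserted]
We do not decide the endpoint $(d,q,r)=(1,4,\infty)$, which our definition of admissibility excludes. Theorem \ref{thm:refined} is proved by compactness and gives no rate. We also do not claim that the Strichartz norms of the profiles decouple. When $\mu<0$, distinct frequencies can share a group velocity, so orthogonal profiles can overlap in space-time, as for the Airy equation \cite{FS,DFY}.
\end{remark}

\begin{remark}[The method]
No bilinear restriction theorem is used. We study a set on which a solution is as large as the Strichartz inequality permits. At large scales part of this set lies near an affine subspace, and the associated frequencies have large additive energy. This forces part of the solution into a much smaller frame, which is impossible if the frame was already minimal.

Several ingredients have precedents. The passage from scale $R$ to scale $R^{1/2}$ goes back to Bourgain \cite{Bou}. Over finite fields, additive energy was used to improve the Stein--Tomas theorem by Mockenhaupt--Tao \cite{MT}, and to relate its near extremisers to isotropic subspaces by Lewko \cite{Lew}. The exclusion of splitting in Section \ref{sec:local} follows Lions \cite{Lions}.
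\end{remark}

\subsection{An application}
The decomposition in \cite{JPS} was applied to a dichotomy on extremisers, later resolved in \cite{BOQ}. We apply ours to the non-elliptic Schr\"odinger equation.

\begin{theorem}\label{thm:extremiser}
Let $\phi$ be a nondegenerate real quadratic form on $\R^d$. Then
$$\mathbf S:=\sup_{\|f\|_2=1}\|S(t)f\|_{L^{2(d+2)/d}_{t,x}}$$
is attained. Every extremising sequence has a subsequence that converges in $L^2$ modulo space-time translations, modulations, and linear changes of variables that multiply $\phi$ by a positive constant.
\end{theorem}

This is known for definite forms \cite{Shao2} and for $d=2$ (see \cite{BOS}). The extension to higher dimensional hyperbolic paraboloids is raised in \cite{BOS}, and Theorem \ref{thm:extremiser} settles its $L^2$ case.

Section \ref{sec:notation} fixes notation and Section \ref{sec:two} contains two general estimates. Sections \ref{sec:geometry} and \ref{sec:local} prove a localized form of Theorem \ref{thm:refined}. The three theorems are then proved in Sections \ref{sec:refined}, \ref{sec:decomposition} and \ref{sec:extremisers}.

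\section{Notations}\label{sec:notation}
Constants in $\lesssim$, $\sim$ and $O(\cdot)$ never depend on $n$. Those in a conclusion may depend on those in the hypotheses. We pass to subsequences without relabeling. We write $z=(t,x)$, $\xi=(\xi_1,\xi')$, $\jp{x}=(1+|x|^2)^{1/2}$ and $p=2(d+2)/d$. The pair $(p,p)$ is admissible and $p>q_\phi$. The \emph{mass} of $g$ on a set is the integral of $|g|^2$ over it. For a real function $\Phi$ let
$$\E_\Phi g(t,x):=\int e^{i(t\Phi(\xi)-x\cdot\xi)}g(\xi)\,d\xi,$$
so that $S(t)f(x)=(2\pi)^{-d}\E_\phi\widehat f(t,-x)$. Fix an orthonormal basis $(b_k)_{k\ge1}$ of $L^2$. The norm $\|g\|_*:=\sum2^{-k}|\jp{g,b_k}|\le\|g\|_2$ metrizes weak convergence on bounded sets.

We use four standard facts.

(F1) Let $2<q<\infty$ and let $\chi$ be real and bounded. If $e^{it\Phi(D)}\chi(D)^2$ has norm at most $B^2|t|^{-2/q}$ from $L^{r'}$ to $L^r$, then $\|\E_\Phi(\chi g)\|_{L^q_tL^r_x}\lesssim B\|g\|_2$. This follows from $TT^*$ and the Hardy--Littlewood--Sobolev inequality. For admissible pairs it applies with $B\sim1$ if $|\chi|\le1$ and $|\E_\Phi(\chi^2)|\lesssim|t|^{-d/2}$.

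(F2) The quotient $\|\E_\Phi g\|_p/\||\det\nabla^2\Phi|^{-1/(dp)}g\|_2$ is unchanged when the graph of $\Phi$, with the measure $g\,d\xi$ on it, is carried to another graph by an invertible affine map of $\R^{d+1}$. This is the covariance of the affine surface measure $|\det\nabla^2\Phi|^{1/(d+2)}d\xi$.

(F3) Call sets $\Omega_n$ \emph{tame} if they are defined by a bounded number of polynomial inequalities of bounded degree. They meet every line in $O(1)$ intervals, so $(1_{\Omega_n})$ is bounded in $BV_{\rm loc}$ and precompact in $L^1_{\rm loc}$. Hence $g_n\rightharpoonup0$ implies $1_{\Omega_n}g_n\rightharpoonup0$. Tameness is affine invariant, so tame frequency cutoffs preserve vanishing. So do uniformly bounded nonnegative multipliers whose superlevel sets are uniformly tame.

(F4) Decreasing sequences of real algebraic sets stabilize. A smooth function on a ball whose graph lies in an algebraic hypersurface is a Nash function, that is, analytic and semialgebraic. Derivatives, compositions and smooth inverses of Nash maps are Nash. A Nash function on a connected open set either vanishes identically or has its zeros in a proper algebraic subset. See \cite[Chapters 2 and 8]{BCR}.

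\section{Local smoothing and critical sets}\label{sec:two}
The first lemma is a form of the local smoothing estimate of \cite{KPV}.

\begin{lemma}\label{le:smoothing}
Suppose that the graph of the smooth function $\Phi$ lies in an algebraic hypersurface of degree $N$, and that $|\nabla\Phi-v|\ge M$ on $\supp g$. Then for all $y\in\R^d$ and $\rho>0$,
$$\int_{|x-y-tv|\le\rho}|\E_\Phi g|^2\,dt\,dx\lesssim_N\rho M^{-1}\|g\|_2^2.$$
\end{lemma}

\begin{proof}
Subtracting $v\cdot\xi$ from $\Phi$ and splitting $g$ into $d$ parts, we may assume that $v=0$ and $|\partial_1\Phi|\gtrsim M$ on $\supp g$. Almost every fibre of $\xi\mapsto(\Phi(\xi),\xi')$ has at most $N$ points. This change of variables and Plancherel's theorem in $(t,x')$ give $\int|\E_\Phi g|^2dt\,dx'\lesssim NM^{-1}\|g\|_2^2$ for each $x_1$. Integrate in $x_1$.
\end{proof}

A set $E\subset\R^{1+d}$ is \emph{critical for $h$ at scale $R$} if
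$$|E|\sim R^{(d+2)/2}\qquad\text{and}\qquad|h|\gtrsim R^{-d/4}\ \text{ on }E.$$
Then $\int_E|h|^2\gtrsim R$, and subsets of $E$ of comparable measure are also critical. Part (a) below is proved by the Lorentz space argument of Bak--Seeger \cite{BS}.

\begin{lemma}\label{le:critical}
Let $0\le\chi\le1$ have compact support. Put $Tg=\E_\Phi(\chi g)$ and $K=\E_\Phi(\chi^2)$, and assume $|K|\lesssim|t|^{-d/2}$. Let $\|g\|_2\le1$.
\begin{itemize}
\item[(a)] If $0\le h\le|Tg|$ and $\|h\|_p\gtrsim1$, then $h$ has a critical set.
\item[(b)] If $E$ is critical for $Tg$ at scale $R$, then the pairs $(z,\tilde z)\in E^2$ with $|t-\tilde t|\sim R$ and $|K(z-\tilde z)|\gtrsim R^{-d/2}$ have measure $\gtrsim|E|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $TT^*F=K*F$, and $T:L^2\to L^p$ is bounded by (F1).

(a) Let $h^*$ be the decreasing rearrangement of $h$. For $j\in\Z$ put $R_j=2^j$ and choose $E_j$ of measure $R_j^{(d+2)/2}$ on which $h\ge h^*(|E_j|)$. Put
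$$a_j=R_j^{d/4}h^*(|E_j|),\qquad F_j=1_{E_j}\sgn Tg,\qquad g_j=|E_j|^{-1/p'}T^*F_j.$$
Then $\sum a_j^p\sim\|h\|_p^p$ and $a_j\le|\jp{g,g_j}|$. Split $K$ by a bump $b(t/R)$ with $b=1$ near $0$. By Cauchy--Schwarz and Plancherel, the contribution of $b(t/R)K$ to $\jp{K*F_j,F_k}$ is at most a constant times
$$\int R|\widehat b(Rs)|\,\|T^*(e^{-ist}F_j)\|_2\|T^*(e^{-ist}F_k)\|_2\,ds\lesssim R^{1/2}\|F_j\|_2\|F_k\|_{p'}.$$
The rest contributes $O(R^{-d/2}|E_j||E_k|)$. Thus
$$|\jp{g_j,g_k}|\lesssim(R/R_j)^{1/2}+(R_jR_k/R^2)^{d/4}.$$
For $j\ge k$, the choice $R=R_j^{3/4}R_k^{1/4}$ gives $O(2^{-|j-k|/8})$. Schur's test yields $\sum a_j^2\lesssim1$. Since $p>2$, some $a_j\gtrsim1$, and that $E_j$ is critical.

(b) Let $F=1_E\sgn Tg$. From $R^{-d/4}|E|\lesssim|\jp{g,T^*F}|$ and $\|T^*F\|_2\lesssim\|F\|_{p'}$ we obtain
\begin{equation}\label{eq:TF}
\|T^*F\|_2^2\sim R|E|\sim R^{-d/2}|E|^2.
\end{equation}
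Let $\Pi$ be any operator on $L^2$ of norm at most one. By Plancherel's theorem at fixed times, pairs of times with $|t-\tilde t|\le\gamma R$ contribute to $\jp{\Pi T^*F,T^*F}$ at most a constant times
\begin{equation}\label{eq:short}
\iint_{|t-\tilde t|\le\gamma R}\|F(t)\|_2\|F(\tilde t)\|_2\,dt\,d\tilde t\lesssim\gamma R|E|.
\end{equation}
Take $\Pi=I$ and $\gamma$ small. The remaining pairs then contribute $\gtrsim R^{-d/2}|E|^2$, while $|K|\lesssim_\gamma R^{-d/2}$ on them. So $|K|\gtrsim R^{-d/2}$ on a set of such pairs of measure $\gtrsim|E|^2$. This lower bound forces $|t-\tilde t|\lesssim R$.
\end{proof}

\section{The geometry of critical sets}\label{sec:geometry}
For $0<\omega\le1$ let $D_\omega(c):=\{\xi:|(\xi_1/\omega,\xi')|<c\}$.

\begin{definition}
A \emph{family of models} is a collection of real functions $\Phi$, each defined on some $D_\omega(c_*)$, with $\Phi(0)=0$, $\nabla\Phi(0)=0$ and $|\det\nabla^2\Phi(0)|\sim1$. It is of one of two types.
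\begin{itemize}
\item \emph{Polynomial type}: $\omega=1$, and $\Phi$ is a polynomial with bounded degree and coefficients.
\item \emph{Thin type}: $d\ge2$ and $\Phi(\xi)=\Phi_0(\xi')+\omega^2\Phi_1(\xi_1/\omega,\xi')$. Here $\Phi_0,\Phi_1$ are bounded in $C^\infty$, $-\nabla^2\Phi_0\gtrsim I$, and the graphs of $\Phi$ and $\Phi_0$ lie in algebraic hypersurfaces of bounded degree.
\end{itemize}
The width $\omega$ may depend on $\Phi$. All the bounds, and $c_*$, are uniform over the family.
\end{definition}

Thin models will describe $\phi$ near a sphere on which $\kappa=0$.

The Hessian of a model is bounded and varies by $O(c)$ on $D_\omega(c)$. After decreasing $c_*$ we therefore have, on $D_\omega(c_*)$,
\begin{equation}\label{eq:bilip}
|\det\nabla^2\Phi|\sim1,\qquad|\nabla\Phi(\xi)-\nabla\Phi(\eta)|\sim|\xi-\eta|.
\end{equation}
Fix $c_\chi$ much smaller than $c_*$. Let $0\le\chi\le1$ be a fixed smooth function of $(\xi_1/\omega,\xi')$, equal to $1$ on $D_\omega(c_\chi)$ and supported in $D_\omega(2c_\chi)$. Define $T$ and $K$ as in Lemma \ref{le:critical}.

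Choose a real $\beta\in C_c^\infty((-1,1)^d)$ with $\sum_{\theta\in\Z^d}\beta(\cdot-\theta)^2=1$. For $R\gtrsim\omega^{-2}$ put $\beta_\theta(\xi)=\beta(R^{1/2}\xi-\theta)$ and $K_\theta=\E_\Phi(\beta_\theta^2\chi^2)$. When $\beta_\theta\chi\ne0$, let $v_\theta$ be a value of $\nabla\Phi$ on its support. By \eqref{eq:bilip}, a ball of radius $R^{-1/2}$ contains $v_\theta$ for only $O(1)$ indices $\theta$. Integration by parts gives, for every $N$,
\begin{equation}\label{eq:packet}
|T\beta_\theta(z)|+|K_\theta(z)|\lesssim R^{-d/2}\jp{R^{-1/2}(x-tv_\theta)}^{-N},\qquad|t|\lesssim R.
\end{equation}
We also have
$$|K(z)|\lesssim|t|^{-d/2}\min(1,\omega|t|^{1/2}).$$
For $|t|\ge\omega^{-2}$ this follows by summing \eqref{eq:packet} with $R=|t|$. For $|t|\le\omega^{-2}$ it is trivial if $\omega\sim1$, and follows from stationary phase in $\xi'$ if $\omega$ is small. Thus Lemma \ref{le:critical} applies to models. Part (b) of that lemma and the last two estimates show that
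\begin{equation}\label{eq:ball}
\begin{gathered}
\text{a critical set for $Tg$ at scale $R$ has $R\gtrsim\omega^{-2}$,}\\
\text{and it has a critical subset of diameter $O(R)$.}
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:flat}
Let $\Phi_n$ belong to a family of models, with $\omega_n\to0$ if the type is thin. Let $\|g_n\|_2\le1$ and $\supp g_n\subset\supp\chi_n$. Suppose that $T_ng_n$ has a critical set at a scale $R_n\to\infty$. Then, along a subsequence, there are an affine subspace $L\subset\R^d$ and $c>0$ such that
\begin{equation}\label{eq:massL}
\liminf_{n\to\infty}\|g_n\|_{L^2(\dist(\nabla\Phi_n,L)\le\eps)}\ge c\qquad\text{for all }\eps>0.
\end{equation}
For thin type, $L$ is a point. For polynomial type, $\Phi_n$ converges to a polynomial $\psi$, and there is an affine subspace $Z$ with $\dim Z=\dim L$ such that:
\begin{itemize}
\item $\psi$ is affine on $Z$;
\item $\nabla\psi(Z)$ is a subset of $L$ with nonempty relative interior;
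\item $Z$ contains every $\xi\in\supp\chi$ with $\nabla\psi(\xi)\in L$.
\end{itemize}
\end{proposition}

\begin{proof}
We often drop the index $n$. By \eqref{eq:ball} and a modulation of $g$, we may assume that the critical set $E$ lies in a ball of radius $O(R)$ about the origin. Let $\nu_n$ be normalized Lebesgue measure on $R^{-1}E$, and pass to a weak limit $\nu$.

By (F4) there is an algebraic set $Y\subset\R^{1+d}$ that is minimal among those of positive $\nu$-measure. Keep only the part of $R^{-1}E$ within distance $\eps_n$ of $Y$, where $\eps_n\ge R^{-1/4}$ tends to zero slowly enough. The new set is still critical, and the new limit, again called $\nu$, is the normalized restriction of the old one to $Y$. By minimality, a polynomial that vanishes on a set of positive $\nu$-measure vanishes on $Y$. Fubini's theorem and induction on $m$ give:
\begin{equation}\label{eq:zariski}
\text{a polynomial vanishing on a set of positive $\nu^m$-measure vanishes on $Y^m$.}
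\end{equation}
Let $F=1_E\sgn Tg$.

\smallskip
\emph{Step 1: $Y$ is an affine subspace.} Identify $(y,v)\in\R^{2d}$ with the line $\{(t,y+tv):t\in\R\}$, and let $\mathcal L$ be the closed set of such lines contained in $Y$. The functions
$$e_{\theta,y}(\xi)=(2\pi)^{-d/2}R^{d/4}\beta_\theta(\xi)e^{iy\cdot\xi},\qquad\theta\in\Z^d,\quad y\in R^{1/2}\Z^d,$$
form a Parseval frame of $L^2$. When $\beta_\theta\chi\ne0$, attach to $e_{\theta,y}$ the line $(y/R,v_\theta)$. By \eqref{eq:packet},
\begin{equation}\label{eq:tube}
|Te_{\theta,y}(z)|\lesssim R^{-d/4}\jp{R^{-1/2}(x-y-tv_\theta)}^{-N},\qquad|t|\lesssim R.
\end{equation}
Fix $\eps>0$. Let $\Pi=\sum\jp{\cdot,e}e$, the sum being over those $e=e_{\theta,y}$ whose line is at distance less than $\eps$ from $\mathcal L$. Then $0\le\Pi\le I$. We claim that
\begin{equation}\label{eq:escape}
\int_E|T(g-\Pi g)|^2=o(R).
\end{equation}
Let $Y_0$ be the intersection of $Y$ with a fixed large closed ball. At a fixed time $t$, consider the terms of $g-\Pi g$ whose line at time $t/R$ is farther than $2\eps_n$ from $Y_0$. By \eqref{eq:tube} they contribute $O(R^{-N})$ on $E$, for every $N$. The sum of the other terms has squared $L^2_x$ norm $\lesssim\sum|\jp{g,e}|^2$, summed over those terms. Their lines lie in a fixed compact set disjoint from $\mathcal L$, and each line in that set meets $Y$ in finitely many points. The time that such a line spends within distance $\rho$ of $Y_0$ is upper semicontinuous in the line and decreases to $0$ with $\rho$. By Dini's theorem it does so uniformly. Integrating in $t$ proves \eqref{eq:escape}.

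It follows that $|\jp{\Pi g,T^*F}|\gtrsim R^{-d/4}|E|$ for large $n$. By Cauchy--Schwarz and \eqref{eq:TF},
\begin{equation}\label{eq:Pi}
\jp{\Pi g,g}\gtrsim1,\qquad\jp{T\Pi T^*F,F}\gtrsim R^{-d/2}|E|^2,
\end{equation}
with constants independent of $\eps$. By \eqref{eq:short}, the second bound survives the restriction to $|t-\tilde t|\ge\gamma R$, for some $\gamma>0$ independent of $\eps$. There the kernel $\sum Te(z)\overline{Te(\tilde z)}$ of $T\Pi T^*$ is $O_\gamma(R^{-d/2})$, by \eqref{eq:tube}. It is $o(R^{-d/2})$ unless the line through $z/R$ and $\tilde z/R$ is within $2\eps$ of $\mathcal L$.

Letting $n\to\infty$ and then $\eps\to0$, we find that the pairs joined by a line of $\mathcal L$ at time separation at least $\gamma$ have positive $\nu^2$-measure. Apply \eqref{eq:zariski} to $P(z+s(\tilde z-z))$, where $s\in\R$ and $P$ is a polynomial vanishing on $Y$. We conclude that $Y$ contains all its secant lines, so it is an affine subspace. The set
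$$L:=\{v:(1,v)\text{ is parallel to }Y\}$$
is a nonempty affine subspace, and the first bound in \eqref{eq:Pi} gives \eqref{eq:massL}.

\smallskip
\emph{Step 2: additive structure.} Tile $\R^{1+d}$ by a grid of cubes $Q$ of side $R^{1/2}$. Put $E_Q=E\cap Q$ and $F_Q=1_QF$, and discard the cubes with $|E_Q|=0$. Write $v(z,\tilde z)=(x-\tilde x)/(t-\tilde t)$, and let $v(Q,Q')$ be this slope for the centres of two cubes. Call $Q,Q'$ \emph{far} if the times of their centres differ by at least $\gamma R$. If $\gamma$ is small, \eqref{eq:TF} and \eqref{eq:short} give
$$\sum_{Q,Q'\text{ far}}|\jp{T^*F_Q,T^*F_{Q'}}|\gtrsim R^{-d/2}|E|^2.$$
Each term is $O(R^{-d/2}|E_Q||E_{Q'}|)$ and is symmetric in $Q,Q'$. Hence there are a cube $Q$ and a collection $\mathcal Q$ of cubes far from $Q$ such that $\sum_{Q'\in\mathcal Q}|E_{Q'}|\gtrsim|E|$ and, for all $Q'\in\mathcal Q$,
\begin{equation}\label{eq:good}
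|E_{Q'}|\le|E_Q|,\qquad|\jp{T^*F_Q,T^*F_{Q'}}|\gtrsim R^{-d/2}|E_Q||E_{Q'}|.
\end{equation}
Write this inner product as $\sum_\theta\jp{\beta_\theta^2T^*F_Q,T^*F_{Q'}}$. By \eqref{eq:packet}, the terms with $|v_\theta-v(Q,Q')|\ge MR^{-1/2}$ can be discarded if $M$ is a large constant. The remaining $\beta_\theta$ are supported in a set of measure $O(R^{-d/2})$, and $|T^*F_{Q'}|\le|E_{Q'}|$. So there is $\xi_{Q'}\in\supp\chi$ with
\begin{equation}\label{eq:spectrum}
|\nabla\Phi(\xi_{Q'})-v(Q,Q')|\lesssim R^{-1/2},\qquad|T^*F_Q(\xi_{Q'})|\gtrsim|E_Q|.
\end{equation}

Let $\sigma$ be the measure that gives weight $|E_{Q'}|/|E|$ to the point $(\Phi(\xi_{Q'}),-\xi_{Q'})$, for each $Q'\in\mathcal Q$. Only $O(R^{1/2})$ of these cubes have slope $v(Q,Q')$ in a given ball of radius $O(R^{-1/2})$. By \eqref{eq:good}, every ball of radius $R^{-1/2}$ therefore has $\sigma$-measure
\begin{equation}\label{eq:sigma}
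\lesssim R^{1/2}|E_Q|/|E|\sim|E_Q|/|Q|.
\end{equation}
By \eqref{eq:spectrum} there is a unimodular function $a$ such that $H(z)=\int a(\zeta)e^{-iz\cdot\zeta}d\sigma(\zeta)$ satisfies $\int_{E_Q}|H|\gtrsim|E_Q|$. Apply H\"older's inequality, and then majorize $1_Q$ by a function of integral $O(|Q|)$ with Fourier support in a ball of radius $R^{-1/2}$ about $0$. This gives
$$|E_Q|\lesssim\int_Q|H|^4\lesssim|Q|\,\sigma^4\bigl\{|\zeta_1+\zeta_2-\zeta_3-\zeta_4|\le R^{-1/2}\bigr\}.$$
Integrating first in $\zeta_4$ and using \eqref{eq:sigma}, we obtain
\begin{equation}\label{eq:energy}
\sigma^3\bigl\{\dist(\zeta_1+\zeta_2-\zeta_3,\supp\sigma)\le R^{-1/2}\bigr\}\gtrsim1.
\end{equation}

\smallskip
\emph{Step 3: passage to the limit.} We may assume that the centre of $R^{-1}Q$ converges to a point $z_0\in Y$. For polynomial type let $\psi=\lim\Phi_n$. For thin type let $\psi=\lim\Phi_{0,n}$, and identify $\R^{d-1}$ with $\{0\}\times\R^{d-1}$. Then $\Phi_n(\xi)-\psi(\xi')$ and $\nabla\Phi_n(\xi)-\nabla\psi(\xi')$ tend to zero uniformly. In both cases $\psi$ is Nash, because a normalized sequence of defining polynomials of bounded degree has a nonzero subsequential limit. Since $c_\chi$ is small, $\nabla\psi$ has a Nash inverse $\Xi$ on an open ball $V$ that contains all limits of points of $\nabla\Phi_n(\supp\chi_n)$. We can also arrange that
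$$\xi^*:=\Xi(v_1)+\Xi(v_2)-\Xi(v_3),\qquad v_1,v_2,v_3\in V,$$
always lies in a fixed ball on which $\nabla\psi$ is injective.

Let $\mathcal G_n$ be the union of the sets $R^{-1}(E_{Q_1'}\times E_{Q_2'}\times E_{Q_3'})$ over the triples counted in \eqref{eq:energy}. Then $\nu_n^3(\mathcal G_n)\gtrsim1$, so $\mathcal G=Y^3\cap\bigcap_m\overline{\bigcup_{n\ge m}\mathcal G_n}$ has positive $\nu^3$-measure. If $(z_1,z_2,z_3)\in\mathcal G$, then by \eqref{eq:spectrum} and \eqref{eq:energy} the slopes $v_i=v(z_0,z_i)$ lie in $L\cap V$ and satisfy
\begin{equation}\label{eq:identity}
\nabla\psi(\xi^*)\in L,\qquad\psi(\xi^*)=\psi(\Xi(v_1))+\psi(\Xi(v_2))-\psi(\Xi(v_3)).
\end{equation}
Clearing denominators and using \eqref{eq:zariski}, we see that these triples of slopes lie in no proper algebraic subset of $L^3$. In particular $L\subset\R^{d-1}$ for thin type. By (F4), \eqref{eq:identity} holds on all of $(L\cap V)^3$.

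Consider the connected manifold $Z'=\Xi(L\cap V)$. If $\xi^1,\xi^2,\xi^3\in Z'$ and $\xi^2$ is near $\xi^3$, then \eqref{eq:identity} shows that $\xi^1+\xi^2-\xi^3\in Z'$. Differentiate in $\xi^2$ at $\xi^3$. It follows that the tangent space of $Z'$ is constant and, by the second relation in \eqref{eq:identity}, that the tangential gradient of $\psi$ is constant. So $Z'$ is open in an affine subspace $Z$, and $\psi$ is affine on $Z'$. This proves the assertions for polynomial type. For thin type $\psi$ is strictly concave, so $Z$ and $L$ are points.
\end{proof}

\section{A localized refinement}\label{sec:local}
Fix a family of models. For each member put $\Lambda=D_\omega(c_1)$, where the small constant $c_1$ is chosen below. To a pair $W=(\xi_0,A)$, with $\xi_0\in\Lambda$ and $A$ invertible, we attach
\begin{gather*}
\lambda_W=|\det A|^{2/d},\qquad\Phi_W=\Phi_{\xi_0,A,\lambda_W},\qquad g_W(\eta)=|\det A|^{1/2}g(\xi_0+A\eta),\\
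W[M]=\{\xi\in\Lambda:|A^T(\nabla\Phi(\xi)-\nabla\Phi(\xi_0))|\le M\lambda_W\}.
\end{gather*}
In the variable $\eta$, the last condition reads $|\nabla\Phi_W|\le M$. Note that $\|g_W\|_2=\|g\|_2$, $\|\E_{\Phi_W}g_W\|_p=\|\E_\Phi g\|_p$ and $\det\nabla^2\Phi_W(0)=\det\nabla^2\Phi(\xi_0)$.

For thin type, $W$ is a \emph{window} if $A=aI$ with $\omega\le a\le1$. For polynomial type, $W$ is a \emph{window} if $\|A\|\le1$ and $\sup_{|\eta|\le1}|\Phi_W|\le C_0$. To fix $C_0$, let $C_1$ bound the Taylor coefficients of all $\Phi$, at all points of $D_1(c_*)$ and in all orthonormal coordinates. Then $C_0$ is $C_1$ times the number of monomials of the permitted degrees.

As $W$ runs over the windows, the functions $\Phi_W$ form a new family of models of the same type, with constants independent of $c_1$. The width is $\omega_W=\omega/a$ for thin type and $\omega_W=1$ for polynomial type. Let $c_\chi$ now refer to this new family. There is $c_0\in(0,1)$ such that, if $c_1$ is small enough, every window satisfies
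\begin{equation}\label{eq:inside}
W[c_0]\subset\xi_0+AD_{\omega_W}(c_\chi).
\end{equation}
For thin type this follows from \eqref{eq:bilip}. For polynomial type, the inverse function theorem shows that $\nabla\Phi_W$ maps a small ball onto a set containing $\{|v|\le c_0\}$, and \eqref{eq:inside} follows from the injectivity of $\nabla\Phi$. We also take $c_1$ so small that the original cutoff equals $1$ on $\Lambda$ and that $\nabla\Phi(\Lambda)$ has diameter at most $c_0/2$. Then $W[c_0]=\Lambda$ when $A=I$.

\begin{lemma}\label{le:enlarge}
Let $M\ge1$. Suppose that $W=(\xi_0,A)$ is a window, or that the type is polynomial, $\|A\|\le1$ and $\sup_{|\eta|\le1}|\Phi_W|\le M$. Then there is a window $W'=(\xi_0,A')$ with
$$W[M]\subset W'[c_0],\qquad\lambda_{W'}\le C_M\lambda_W,\qquad W'[s]\subset W[C_Ms]\quad(s>0).$$
\end{lemma}

\begin{proof}
For thin type take $a'=\min(1,Ma/c_0)$.

For polynomial type we use Hoffman's bound \cite{Hof}: for each real matrix $\mathbf M$ there is a constant $C$ such that the distance from any $y$ to $\{y':\mathbf My'\le b\}$ is at most $C|(\mathbf My-b)_+|$, for every $b$ for which this set is nonempty.

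After multiplying $A$ on the right by an orthogonal matrix and choosing orthonormal coordinates, we have $A=\diag(a_j)$ with $a_j>0$. Let $c_\alpha$, $|\alpha|\ge2$, be the nonzero Taylor coefficients of $\Phi$ at $\xi_0$. We seek $A'=\diag(a_j')$, with $\lambda'=(\prod a_j')^{2/d}$, such that
$$a_j'\le1,\qquad|c_\alpha|(a')^\alpha\le C_1\lambda',\qquad\frac{\lambda'}{a_j'}\ge\min\Bigl(1,\frac{2M\lambda_W}{c_0a_j}\Bigr).$$
These are linear inequalities in $(\log a_j')$, and their matrix belongs to a fixed finite set. They hold for $A'=I$. For $A'=A$ each fails by at most a factor $O_M(1)$. Hoffman's bound gives a solution with $a_j'\sim_Ma_j$.

The first two conditions make $W'$ a window, and $a_j'\sim_Ma_j$ gives the last two assertions. If $\xi\in W[M]$ and $v=\nabla\Phi(\xi)-\nabla\Phi(\xi_0)$, the third condition gives
$$|A'v|^2/\lambda'^2\le|v|^2+(c_0/2M)^2|Av|^2/\lambda_W^2\le c_0^2.$$
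Hence $W[M]\subset W'[c_0]$.
\end{proof}

For $g$ supported in $\Lambda$, define
$$\mathfrak c(g):=\begin{cases}\displaystyle\sup_{W\text{ window},\,t,\,x}\|e^{i(t\Phi_W(\eta)-x\cdot\eta)}g_W(\eta)\|_*&\text{for polynomial type,}\\[2mm]
\displaystyle\sup_{\zeta\in\R^{d-1}}\|g\|_{L^2(|\xi'-\zeta|\le\omega)}&\text{for thin type.}\end{cases}$$

\begin{proposition}\label{prop:local}
Let $\Phi_n$ belong to a family of models, and let $g_n$ be bounded in $L^2$ and supported in $\Lambda_n$. If $\mathfrak c(g_n)\to0$, then $\|\E_{\Phi_n}g_n\|_p\to0$.
\end{proposition}

\begin{proof}
Let
$$\mathbf A:=\lim_{\eps\to0}\ \sup\{\|\E_\Phi g\|_p:\ \|g\|_2\le1,\ \mathfrak c(g)\le\eps\},$$
where $\Phi$ runs over the family and $\supp g\subset\Lambda$. Suppose that $\mathbf A>0$. By homogeneity,
\begin{equation}\label{eq:A}
\|\E_{\Phi_n}h_n\|_p\le\mathbf A\|h_n\|_2+o(1)
\end{equation}
whenever $(h_n)$ is bounded and $\mathfrak c(h_n)\to0$. Choose $\Phi_n$ and $g_n$ with $\|g_n\|_2=1$, $\mathfrak c(g_n)\to0$ and $\|\E g_n\|_p\to\mathbf A$, where $\E=\E_{\Phi_n}$.

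\smallskip
\emph{Step 1: no splitting.} We claim that if $W_n$ are windows with $\|g_n\|_{L^2(W_n[c_0])}\gtrsim1$, then along a subsequence
$$m:=\lim_{M\to\infty}\lim_{n\to\infty}\|g_n\|^2_{L^2(W_n[M])}=1.$$
We may assume that the inner limits exist for integer $M$. Then $m>0$. Choose $M_n\to\infty$ so slowly that $g_n'=1_{W_n[M_n]}g_n$ has mass tending to $m$, and put $g_n''=g_n-g_n'$. Both $\mathfrak c(g_n')$ and $\mathfrak c(g_n'')$ tend to zero. This is clear for thin type and follows from (F3) for polynomial type. We show that
\begin{equation}\label{eq:min}
\bigl\|\min(|\E g_n'|,|\E g_n''|)\bigr\|_p\to0.
\end{equation}
By $L^2$ approximation it suffices to prove this with $g_n'$ replaced by $1_{W_n[M]}g_n$, for fixed $M$. Rescale by the window $W_n'$ of Lemma \ref{le:enlarge}. By \eqref{eq:inside}, the first function in the minimum then has the form $|Tg|$ for the model $\Phi_{W_n'}$. If the norm does not tend to zero, Lemma \ref{le:critical}(a) and \eqref{eq:ball} give, along a subsequence, a critical set $E$ for the minimum at some scale $R$, with diameter $O(R)$. But $|\nabla\Phi_{W_n'}|\ge M_n/C_M$ on the support of $(g_n'')_{W_n'}$. By Lemma \ref{le:smoothing},
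$$R\lesssim\int_E\bigl|\E_{\Phi_{W_n'}}(g_n'')_{W_n'}\bigr|^2\lesssim_MR/M_n,$$
which is absurd. This proves \eqref{eq:min}.

By \eqref{eq:min}, $\|\E g_n\|_p^p\le\|\E g_n'\|_p^p+\|\E g_n''\|_p^p+o(1)$. Now \eqref{eq:A} gives $1\le m^{p/2}+(1-m)^{p/2}$. As $p>2$ and $m>0$, we get $m=1$.

\smallskip
\emph{Step 2: a minimal window.} Consider the windows $W$ for which $g_n$ has mass at least $1/2$ on $W[c_0]$. Those with $A=I$ qualify. By \eqref{eq:inside}, $|W[c_0]|\lesssim\lambda_W^{d/2}$, so the infimum $\ell_n$ of $\lambda_W$ over these windows is positive. Choose one of them, $W_n$, with $\lambda_{W_n}\le2\ell_n$.

By Step 1 and Lemma \ref{le:enlarge}, there are windows $W_n'$ with $\lambda_{W_n'}\lesssim\ell_n$ such that
$$\tilde\Phi_n:=(\Phi_n)_{W_n'},\qquad\tilde g_n:=(1_{W_n'[c_0]}g_n)_{W_n'}$$
satisfy $\|\E_{\tilde\Phi_n}\tilde g_n\|_p\ge\mathbf A/2$ for large $n$. By \eqref{eq:inside} and Lemma \ref{le:critical}, $\E_{\tilde\Phi_n}\tilde g_n$ has a critical set at some scale $R_n$.

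We have $R_n\to\infty$. For polynomial type, $\mathfrak c(g_n)\to0$ and (F3) give $\|\E_{\tilde\Phi_n}\tilde g_n\|_\infty\to0$, since $\tilde g_n$ is supported in a fixed ball. For thin type, $\mathfrak c(g_n)\to0$ and $\|\tilde g_n\|_2\gtrsim1$ force $\omega_{W_n'}\to0$, and $R_n\gtrsim\omega_{W_n'}^{-2}$ by \eqref{eq:ball}. So Proposition \ref{prop:flat} applies to $\tilde\Phi_n$ and $\tilde g_n$.

\smallskip
\emph{Step 3: a smaller window.} By \eqref{eq:massL} we can choose $\zeta_n$ in the rescaled copy of $W_n'[c_0]$ with $\dist(\nabla\tilde\Phi_n(\zeta_n),L)\to0$. For thin type put $A_\eps=\eps I$.

For polynomial type we may assume that $\zeta_n\to\zeta\in Z$. Let $Z_0$ and $L_0$ be the linear spaces parallel to $Z$ and $L$. The polynomial $\psi_{\zeta,I,1}$ vanishes on $Z_0$, and its gradient maps $Z_0$ to a spanning subset of $L_0$. Hence $L_0\perp Z_0$. Decompose $\eta=\eta^1+\eta^2+\eta^3$ along $Z_0\oplus(Z_0+L_0)^\perp\oplus L_0$, and put
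$$A_\eps\eta=\eta^1+\eps\eta^2+\eps^2\eta^3.$$
Since $\dim Z_0=\dim L_0$, we have $\det A_\eps=\eps^d$. Both $\psi_{\zeta,I,1}$ and its $\eta^2$-gradient vanish on $Z_0$. So each of its monomials contains a factor from $\eta^3$ or two factors from $\eta^2$. Thus $\psi_{\zeta,A_\eps,\eps^2}$ is bounded uniformly for $0<\eps\le1$.

For either type, let $\eta\in\supp\tilde g_n$ satisfy $\dist(\nabla\tilde\Phi_n(\eta),L)\le\eps^2$. Then, for large $n$,
$$|A_\eps(\nabla\tilde\Phi_n(\eta)-\nabla\tilde\Phi_n(\zeta_n))|\lesssim\eps^2.$$
Write $W_n'=(\xi_n,A_n')$ and set $W_n''=(\xi_n+A_n'\zeta_n,A_n'A_{\eps_n})$, where $\eps_n\to0$ slowly enough. For some fixed $M$, the pair $W_n''$ satisfies the hypothesis of Lemma \ref{le:enlarge}, and $g_n$ has mass $\gtrsim1$ on $W_n''[M]$ by \eqref{eq:massL}. Moreover $\lambda_{W_n''}=\eps_n^2\lambda_{W_n'}=o(\ell_n)$.

Apply Lemma \ref{le:enlarge}, then Step 1, then Lemma \ref{le:enlarge} again. We obtain windows $W$ with $\lambda_W=o(\ell_n)$ such that $g_n$ has mass at least $1/2$ on $W[c_0]$. This contradicts the definition of $\ell_n$. Hence $\mathbf A=0$.
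\end{proof}

\section{The refinement of the Strichartz inequality}\label{sec:refined}
For $j\in\Z$ let $\Gamma_j=\{2^j\le\kappa<2^{j+1}\}$.

\begin{lemma}\label{le:level}
Let $q_\phi<q<\infty$, with $(q,r)$ admissible.
\begin{itemize}
\item[(a)] If $\widehat f$ is supported in $\Gamma_j$, then $2^{j/(dq)}\|S(t)f\|_{L^q_tL^r_x}\lesssim\|f\|_2$.
\item[(b)] If $(f_n)$ is vanishing and $\widehat f_n$ is supported in $\Gamma_{j_n}$, then $2^{j_n/(dq)}\|S(t)f_n\|_{L^q_tL^r_x}\to0$.
\end{itemize}
\end{lemma}

We first deduce Theorem \ref{thm:refined}. As in \cite{JSS}, we sum over $j$ by using two different admissible pairs.

\begin{proof}[Proof of Theorem \ref{thm:refined}]
Define $\widehat{f^j}=(2^{-j}\kappa)^{1/(dq)}1_{\Gamma_j}\widehat f$ and $F_j=2^{j/(dq)}S(t)f^j$. Take admissible pairs $(q_\pm,r_\pm)$ in the permitted range with $1/q_\pm=1/q\pm d\eps$. Summing two geometric series gives the pointwise bound
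$$\sum_j|F_j|\lesssim\bigl(\sup_j2^{\eps j}|F_j|\bigr)^{1/2}\bigl(\sup_j2^{-\eps j}|F_j|\bigr)^{1/2}.$$
Let $s=\min(q_+,q_-,r_+,r_-)>2$, and bound each supremum by the $\ell^s$ norm. The inequalities of H\"older and Minkowski give
$$\|f\|_{X_q}^2\lesssim\|(b_j^+)\|_{\ell^s}\|(b_j^-)\|_{\ell^s},\qquad b_j^\pm:=2^{j/(dq_\pm)}\|S(t)f^j\|_{L^{q_\pm}_tL^{r_\pm}_x}.$$
By (a), $\|(b_j^\pm)\|_{\ell^2}\lesssim\|f\|_2$. This proves the first assertion. If $(f_n)$ is vanishing, then so is $(f_n^{j_n})$ for any choice of $j_n$, by (F3). Hence $\|(b_j^\pm)\|_{\ell^\infty}\to0$ by (b), and the second assertion follows because $s>2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:level}]
By (a) and H\"older's inequality, it suffices to prove (b) for $q=p$. By (F3), we may cut $\Gamma_j$ into $O(1)$ tame pieces and treat them separately.

\smallskip
\emph{Step 1: regular pieces.} Call a set \emph{regular} if it is contained in $\xi+AD_1(c_1)$, where $\phi_{\xi,A,\lambda}$ belongs to a fixed family of polynomial type for some $\lambda$. On such a set $\kappa\sim\lambda^d|\det A|^{-2}$, and (a) follows from (F1) by rescaling. Any sequence of windows for these models, with any space-time translations, gives a frame for $\phi$ after passing to a subsequence. So vanishing implies $\mathfrak c\to0$, and (b) follows from Proposition \ref{prop:local}.

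If $\phi$ has degree two, every bounded set is regular, and the lemma follows by $L^2$ approximation. Otherwise $\kappa\to\infty$ at infinity. A fixed compact subset of $\{\kappa\ne0\}$ is covered by $O(1)$ regular sets. So is a large dyadic annulus, and so is a small dyadic annulus about an isolated zero of $\kappa$. Indeed, after an isotropic rescaling, $\phi$ is there a small perturbation, modulo affine functions, of $c\xi^k$ if $d=1$ or of $c|\xi|^k$ in the radial case, with $c\ne0$ and $k\ge2$.

It remains to treat $d\ge2$, $\phi(\xi)=\varphi(|\xi|)$, and the shells
$$\Gamma=\{\delta\le\pm(|\xi|-\rho_0)\le2\delta\},$$
where $\delta$ is small and $\kappa$ vanishes on the sphere of radius $\rho_0>0$. In (b) we may assume $\delta=\delta_n\to0$. Let $k\ge2$ be least with $\varphi^{(k)}(\rho_0)\ne0$. Call the shell \emph{conical} if $\varphi'(\rho_0)\ne0$, and then put $v=1$. Otherwise call it \emph{flat} and put $v=\delta^{k-1}$. On a slightly larger shell,
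$$|\varphi'|\sim v,\qquad|\varphi''|\sim\delta^{k-2},\qquad\kappa\sim\kappa_0:=\delta^{k-2}v^{d-1}.$$

Let $K=\E_\phi\bigl(b(|\xi|)a(\xi/|\xi|)\bigr)$, where $a$ is smooth and $b$ is a bump adapted to the larger shell. The Fourier transform of a smooth density on the unit sphere has the form $\sum_\pm e^{\pm i|x|}a_\pm(x)$, with $|(x\cdot\nabla)^ma_\pm|\lesssim_m\jp{x}^{-(d-1)/2}$ \cite[Chapter VIII]{Stein}. Van der Corput's lemma and integration by parts in the radial variable give
\begin{align}
|K(t,x)|&\lesssim\delta\jp{x}^{-\frac{d-1}2}\jp{\delta^kt}^{-1/2},\label{eq:K1}\\
|K(t,x)|&\lesssim\delta\jp{x}^{-\frac{d-1}2}\jp{\delta\mathfrak d}^{-N}\qquad\text{if }\mathfrak d\gtrsim\delta^{k-1}|t|,\label{eq:K2}
\end{align}
where $\mathfrak d:=\inf_{\rho\in\supp b}\bigl||x|-|t\varphi'(\rho)|\bigr|$.

\smallskip
\emph{Step 2: part (a) on a shell.} Take $a=1$, and split $K(t,\cdot)$ by a smooth radial cutoff at $|x|\sim cv|t|$, with $c$ small. The outer part has bounded Fourier transform, and it is $O(\kappa_0^{-1/2}|t|^{-d/2})$ by \eqref{eq:K1}. As a convolution operator from $L^{r'}$ to $L^r$, it therefore has norm
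\begin{equation}\label{eq:disp}
\lesssim\kappa_0^{-2/(dq)}|t|^{-2/q}.
\end{equation}

We may compose the inner part with a fixed smooth frequency cutoff to $|\xi|\sim\rho_0$. Split it into radial pieces on which $\jp{x}\sim2^l\lesssim\jp{vt}$. By \eqref{eq:K2}, the $l$-th piece is $O(\delta\jp{\delta vt}^{-N}2^{-l(d-1)/2})$. Since it is radial, its Fourier transform is $O(\delta\jp{\delta vt}^{-N}2^l)$ for $|\xi|\sim\rho_0$. By interpolation, its norm from $L^{r'}$ to $L^r$ is $O(\delta\jp{\delta vt}^{-N}2^{l(1-\vartheta)})$, where $\vartheta=\frac{2(d+1)}{dq}$. If $\vartheta\ne1$, the sum over $l$ is
$$\lesssim\delta^{\min(\vartheta,1)}\jp{\delta vt}^{-1}\le\delta^{\min(\vartheta,1)}(\delta v)^{-2/q}|t|^{-2/q}.$$
For a flat shell $\vartheta<1$, because $q>q_\phi$, and $\delta^\vartheta(\delta v)^{-2/q}=\kappa_0^{-2/(dq)}$. For a conical shell $\delta^{\min(\vartheta,1)-2/q}\le1\le\kappa_0^{-2/(dq)}$. So \eqref{eq:disp} holds for the inner part too, and (F1) gives (a). The case $\vartheta=1$ for conical shells follows by interpolation.

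\smallskip
\emph{Step 3: reduction to one cell.} Put $\alpha=(\delta^{k-1}/v)^{1/2}$. Partition $\Gamma$ into tame \emph{cells} of radial thickness $\sim c\delta$ and angular width $\sim c\alpha$, with $c$ small. A flat shell has $\alpha=1$ and only $O(1)$ cells. For conical shells we claim:
\begin{equation}\label{eq:cell}
\begin{gathered}
\text{if $\|g\|_2\le1$, $\supp g\subset\Gamma$, $\kappa_0^{1/(dp)}\|\E_\phi g\|_p\gtrsim1$ and $\delta$ is small,}\\
\text{then $g$ has mass $\gtrsim1$ on some cell.}
\end{gathered}
\end{equation}
After a finite splitting and a rotation, $\xi_1\gtrsim1$ on $\supp g$. There $|\partial_1\phi|\sim1$, so the surface $\tau=\phi(\xi)$ is a graph over $(\tau,\xi')$ and we may regard $x_1$ as the time. For a product cutoff, the kernel of Lemma \ref{le:critical} has the form considered in Step 1. Using \eqref{eq:K1} for $|x|\lesssim|t|$ and \eqref{eq:K2} otherwise, we get
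\begin{equation}\label{eq:K3}
|K(t,x)|\lesssim\kappa_0^{-1/2}|x|^{-d/2}\min(1,\delta^k|x|)^{1/2}.
\end{equation}
Apply Lemma \ref{le:critical} with time variable $\kappa_0^{1/d}x_1$. We obtain $R>0$ and a set $E$ with the following property. Every $E'\subset E$ of comparable measure satisfies $\int_{E'}|\E_\phi g|^2\gtrsim R$, and for a proportion $\gtrsim1$ of the pairs in $E'$ the difference $(t,x)$ satisfies
$$|x_1|\sim R,\qquad|K(t,x)|\gtrsim\kappa_0^{-1/2}R^{-d/2}.$$
For such a difference, \eqref{eq:K3} gives $|x|\sim R\gtrsim\delta^{-k}$. Then \eqref{eq:K1} gives $|t|\lesssim R$, and \eqref{eq:K2} gives $\mathfrak d\lesssim\delta^{k-1}R$. Hence
\begin{equation}\label{eq:null}
|t|\sim R,\qquad\mathfrak q(t,x):=|x|^2-\varphi'(\rho_0)^2t^2=O(\alpha^2R^2).
\end{equation}
Choose $z_1\in E$ and $E'\subset E$ of comparable measure such that $z-z_1$ satisfies \eqref{eq:null} for all $z\in E'$. Repeat this inside $E'$ to get $z_2\in E'$ and $E''\subset E'$. For $z\in E''$ write $z-z_1=s(z_2-z_1)+(0,y)$, where $|s|\lesssim1$. The form $\mathfrak q$ is $O(\alpha^2R^2)$ on all three sides of the triangle $z,z_1,z_2$. By polarization, $|y|^2=\mathfrak q(0,y)\lesssim\alpha^2R^2$.

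So $E''$ lies in a tube of radius $O(\alpha R)$, duration $O(R)$ and some slope $v_*$. Lemma \ref{le:smoothing} and Plancherel's theorem give
$$R\lesssim\int_{E''}|\E_\phi g|^2\lesssim R/M+R\|g\|^2_{L^2(|\nabla\phi-v_*|\le M\alpha)}.$$
Take $M$ to be a large constant. The set on the right meets $O(1)$ cells, which proves \eqref{eq:cell}.

By \eqref{eq:cell}, the cells on which $\widehat f_n$ has mass at most $\eps$ together contribute an amount whose upper limit tends to $0$ with $\eps$. There are only $O(1/\eps)$ other cells. So for either kind of shell, it suffices to prove (b) when $\widehat f_n$ is supported in one cell.

\smallskip
\emph{Step 4: a cell is a thin model.} Rotate so that the cell contains a point $\rho_*e_1$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
\varphi(\rho_*+\delta y)=\varphi(\rho_*)+\delta\varphi'(\rho_*)s,\qquad s=y+\alpha^2P(y),
\end{equation}
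where the polynomial $P$ has bounded coefficients, $P(0)=P'(0)=0$ and $|P''(0)|\sim1$. Near $0$ the inverse is $y(s)=s+\alpha^2h(s)$, where $h(s)=-P(y(s))$ is bounded in $C^\infty$. On the surface, $s$ is an affine function of $\tau$. Put $\xi'=\alpha\eta'$. Then
$$\xi_1=|\xi|-\alpha^2m(|\xi|,\eta'),\qquad m(\rho,\eta'):=\frac{|\eta'|^2}{\rho+\sqrt{\rho^2-\alpha^2|\eta'|^2}},$$
so the surface is given by
$$\alpha^{-2}(\xi_1-\rho_*-\delta s)=-m(\rho_*,\eta')+\delta\Bigl[h(s)-\frac{m(\rho_*+\delta y(s),\eta')-m(\rho_*,\eta')}\delta\Bigr].$$
As a function of $\eta=(\delta^{1/2}s,\eta')$, the right side is a thin model with $\omega=\delta^{1/2}$. Indeed, its Hessian at $0$ is $\diag(h''(0),-\rho_*^{-1}I)$, its graph is an affine image of part of the graph of $\phi$, and the graph of $-m(\rho_*,\cdot)$ lies in an ellipsoid. If $c$ is small, the cell is mapped into $\Lambda$.

Partition the cell into tame \emph{small cells} of angular width $\sim c\alpha\delta^{1/2}$. Each strip $|\eta'-\zeta|\le\omega$ meets $O(1)$ of them. By (F2) and Proposition \ref{prop:local},
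\begin{equation}\label{eq:small}
\kappa_0^{1/(dp)}\|\E_\phi g_n\|_p\to0
\end{equation}
whenever $g_n$ is bounded in $L^2$, is supported in one cell, and its largest mass on a small cell tends to $0$. As at the end of Step 3, this reduces (b) to one small cell.

Finally, a small cell is regular. Rotate so that it contains a point $\rho_*e_1$, and take $A=\diag(\delta,\alpha\delta^{1/2}I)$ and $\lambda=\delta^k$. For $|\eta|\le1$ we have $|\rho_*e_1+A\eta|=\rho_*+\delta(\eta_1+O(\alpha^2))$. So $\phi_{\rho_*e_1,A,\lambda}$ is bounded on the unit ball, by \eqref{eq:taylor} and $\delta v\alpha^2=\delta^k$. Its Hessian at $0$ is
$$\delta^{-k}\diag\bigl(\delta^2\varphi''(\rho_*),\ \alpha^2\delta\rho_*^{-1}\varphi'(\rho_*)I\bigr),$$
whose diagonal entries have size $\sim1$. The small cell lies in $\rho_*e_1+AD_1(O(c))$. Step 1 now completes the proof.
\end{proof}

\section{The linear profile decomposition}\label{sec:decomposition}
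\begin{lemma}\label{le:orth}
If two frames satisfy \eqref{eq:orth}, then $(G_n^j)^{-1}G_n^k\to0$ weakly. If they do not, a subsequence of $(G_n^j)^{-1}G_n^k$ converges strongly to a unitary operator.
\end{lemma}

\begin{proof}
On the Fourier side, $(G_n^j)^{-1}G_n^k$ is a normalized affine change of variables followed by multiplication by $e^{iP_n}$. Up to an additive constant,
$$P_n(\eta)=(A_n^j)^T\bigl(x_n^j-x_n^k-(t_n^j-t_n^k)\nabla\phi(\xi_n^j)\bigr)\cdot\eta-\lambda_n^j(t_n^j-t_n^k)\phi_{\xi_n^j,A_n^j,\lambda_n^j}(\eta).$$
We argue along subsequences, testing on functions whose Fourier transforms lie in $C_c^\infty$. Suppose that the sum of the first three terms in \eqref{eq:orth} diverges. Then the Fourier supports lie in ellipsoids $\Omega,\Omega'$ with $|\Omega\cap\Omega'|=o(|\Omega|^{1/2}|\Omega'|^{1/2})$, and the inner products tend to zero.

Otherwise we may assume that the affine maps converge. If the last two terms are bounded, we may assume that $e^{iP_n}$ converges locally uniformly, and strong convergence follows. If their sum diverges, so does the norm of $P_n$ modulo constants. The inner products then tend to zero by van der Corput's lemma in several variables \cite[Chapter VIII, \S2.2]{Stein}.
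\end{proof}

In particular, \eqref{eq:orth} is symmetric in $j$ and $k$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a bounded sequence $w=(w_n)$, let $\mathbf m(w)$ be the supremum of the norms of all subsequential weak limits of $G_n^{-1}w_n$, over all frames. Start with $w_n^0=u_n$, and suppose that \eqref{eq:dec}--\eqref{eq:orth} hold up to $l$. If $\mathbf m(w^l)=0$, put $J=l$. Then \eqref{eq:error} follows from Theorem \ref{thm:refined}.

Otherwise choose a subsequence and a frame with $(G_n^{l+1})^{-1}w_n^l\rightharpoonup U^{l+1}$ and $\|U^{l+1}\|_2\ge\mathbf m(w^l)/2$. Put $w_n^{l+1}=w_n^l-G_n^{l+1}U^{l+1}$. If the new frame were not orthogonal to the $j$-th, Lemma \ref{le:orth} and $(G_n^j)^{-1}w_n^l\rightharpoonup0$ would give $U^{l+1}=0$. So \eqref{eq:orth} persists, and by the same lemma so does \eqref{eq:dec}. Expanding the square gives \eqref{eq:pyth}.

If the process does not stop, put $J=\infty$ and take a diagonal subsequence. By \eqref{eq:pyth}, $\mathbf m(w^l)\to0$. Let $\mathfrak c_M(f)$ be the supremum of $\|G^{-1}f\|_*$ over all parameters with
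$$\sup_{|\eta|\le1}|\phi_{\xi,A,\lambda}|\le M,\qquad\sup_{|\eta|\le1}|\det\nabla^2\phi_{\xi,A,\lambda}|\ge1/M.$$
Every sequence of such parameters has a subsequence that is a frame. So $\limsup_n\mathfrak c_M(w_n^l)\le\mathbf m(w^l)$. If \eqref{eq:error} failed, we could choose $n_l$, for infinitely many $l$, such that $f_l=w^l_{n_l}$ is bounded in $L^2$, $\mathfrak c_l(f_l)\to0$ and $\|f_l\|_{X_q}\gtrsim1$. Every frame eventually satisfies the two displayed inequalities for some $M$, so $(f_l)$ is vanishing. This contradicts Theorem \ref{thm:refined}.

\smallskip
\emph{Sharpness.} First, a bounded sequence with $\|u_n\|_{X_p}\to0$ is vanishing. Indeed, suppose that $G_n^{-1}u_n\rightharpoonup U$ for a frame with limit $\psi$. Rescale by (F2) and pass to the limit against Schwartz functions with compact Fourier support. This gives $\E_\psi(|\det\nabla^2\psi|^{1/(dp)}\widehat U)=0$, so $U=0$.

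For a vanishing sequence, \eqref{eq:dec}, \eqref{eq:orth} and Lemma \ref{le:orth} force $U^j=0$ and $w_n^l=u_n$. It therefore suffices to find a bounded sequence with $\|u_n\|_{X_p}\to0$ and $\|u_n\|_{X_q}\gtrsim1$.

Let $q=2$ or $q=\infty$. Take $\widehat f$ to be a nonzero bump on a small ball in $\{\kappa\ne0\}$, and put
$$u_n=n^{-1/2}\sum_{m=1}^nS(-mT_n)f,$$
with $T_n\to\infty$ sufficiently fast. Then $\|u_n\|_2\sim1$, which settles $q=\infty$ once we note that $\|u_n\|_{X_p}\sim n^{1/p-1/2}\to0$. Each of the $n$ intervals $|t-mT_n|\le1$ contributes $\gtrsim1/n$ to $\|u_n\|_{X_2}^2$, which settles $q=2$.

In the remaining case, $d\ge2$, $\nabla\phi$ vanishes on a sphere, and $q\le2(d+1)/d$. Take $\widehat u_n=\delta^{-1/2}1_\Gamma$ for flat shells $\Gamma$ with $\delta\to0$. By \eqref{eq:small}, $\|u_n\|_{X_p}\to0$. There is no cancellation in the integral defining the solution when $|x|\le c$ and $|t|\le c\delta^{-k}$. Hence
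$$\|u_n\|_{X_q}\gtrsim\delta^{1/2}\kappa_0^{1/(dq)}\delta^{-k/q}=\delta^{\frac12-\frac{d+1}{dq}}\ge1.$$
This completes the proof.
\end{proof}

\section{Existence of extremisers}\label{sec:extremisers}
\begin{proof}[Proof of Theorem \ref{thm:extremiser}]
Let $(f_n)$ be an extremising sequence. Since $\kappa$ is constant, Theorem \ref{thm:refined} gives a subsequence and a frame with $G_n^{-1}f_n\rightharpoonup f\ne0$. The forms $\lambda_n^{-1}\phi(A_n\cdot)$ have the signature of $\phi$ and a nondegenerate limit. So there are matrices $B_n$, converging along a subsequence to an invertible matrix, with $\phi(A_nB_n\cdot)=\lambda_n\phi$. Replace $A_n$ by $A_nB_n$. The weak limit remains nonzero, and $G_n$ is now one of the symmetries in the theorem. We may therefore assume that $f_n\rightharpoonup f\ne0$.

The part of $S(t)(f_n-f)$ with frequencies $|\xi|\le M$ tends to zero pointwise and boundedly. Since $|\nabla\phi(\xi)|\sim|\xi|$, the rest is $O(M^{-1/2})$ in $L^2_{\rm loc}$ by Lemma \ref{le:smoothing}. Hence $S(t)f_n\to S(t)f$ almost everywhere along a subsequence. The Br\'ezis--Lieb lemma \cite{BL} gives
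$$\|S(t)f_n\|_p^p=\|S(t)f\|_p^p+\|S(t)(f_n-f)\|_p^p+o(1).$$
With $m=\|f\|_2^2>0$, it follows that $1\le m^{p/2}+(1-m)^{p/2}$. So $m=1$, $f_n\to f$ in $L^2$, and $f$ is an extremiser.
\end{proof}

\end{document}
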